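# Bundling Information Goods: Monotonicity of Revenue under Log-Concave Values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Digital goods are often sold in bundles, and the usual explanation is that a buyer's average value for many goods is more predictable than her value for one. This argument is known to work for very large bundles and for symmetric log-concave value distributions. In this paper we ask whether it works for every bundle size without symmetry. Our main result shows that it does: when values are i.i.d., nonnegative and log-concave, and marginal costs are zero, the optimal revenue per good is strictly increasing in the size of the bundle. Hence the grand bundle earns more than separate sales and more than any other partition of the goods. The proof rests on a structural property of sums: the density of a sum of $n$ such values, divided by $x^{n-1}$, is log-concave. For arbitrary marginal costs, we show that bundling beats separate sales whenever separate sales serve more than a fraction $q^*\approx 0.687$ of the market, and that this threshold is sharp.

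## 1 Introduction

Sellers of music, news, software and academic journals commonly offer a whole catalog at a single price. The standard rationale goes back to Stigler (1963) and Adams and Yellen (1976): high values for some goods offset low values for others, so demand for the bundle is less dispersed and easier to price. Bakos and Brynjolfsson (1999) show that, for goods with zero marginal cost, the revenue per good approaches the mean value as the bundle grows.

In this paper, we study the question for a fixed number of goods. Does a bundle earn more than its components sold separately, and does each additional good raise the revenue per good? For general i.i.d. values the answer is no (Hart and Nisan, 2017). Existing positive answers concern particular distributions, assume that the density is symmetric as well as log-concave (Fang and Norman, 2006), or impose a single-crossing condition on the whole sequence of sample means (Bakos and Brynjolfsson, 1999). To our knowledge, it has remained open whether log-concavity alone is enough, even for two goods. The asymmetric case matters because values are bounded below by zero and are often skewed.

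We show that log-concavity is enough. For every log-concave density on $[0,\infty)$, the optimal revenue per good is strictly increasing in the number of goods in the bundle (Theorem 1). We also show that the conclusion fails if log-concavity is weakened to an increasing hazard rate, or if the goods are not identically distributed.

Our approach has two ingredients. First, a sum of $n$ i.i.d. nonnegative log-concave values is log-concave relative to a gamma distribution of shape $n$. This allows us to replace the value of the bundle by a truncated gamma variable that has the same optimal price and revenue. Second, Jensen's inequality bounds the demand for $n+1$ goods using only the distribution of the value of $n$ goods. Together these reduce the problem, for each $n$, to a one-parameter family.

We then allow for production costs, under which bundling need not be profitable. For symmetric log-concave densities, Fang and Norman (2006) show that bundling wins if separate sales serve at least half of the market. We find the exact counterpart of this threshold without symmetry (Theorem 2).

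Section 1.1 reviews earlier work, and Section 2 explains the difficulty through examples. Section 3 presents the model and the main result. Section 4 treats production costs, and Section 5 concludes. Proofs appear in the Appendix.

### 1.1 Related Literature

Our results connect to three lines of work.

**Pure bundling and separate sales.** Schmalensee (1984) compares the two strategies for Gaussian values. Armstrong (1999), Bakos and Brynjolfsson (1999) and Geng, Stinchcombe and Whinston (2005) study large bundles. The papers closest to ours are Bakos and Brynjolfsson (1999) and Fang and Norman (2006).

The former proves that profits are monotone in the bundle size beyond a size at which bundling is already profitable at a price below the mean. It assumes that successive sample means are increasingly concentrated around the mean. The latter obtains this concentration from the peakedness theorem of Proschan (1965), which requires symmetry. For symmetric densities, our Theorem 1 follows from their argument. Ibragimov and Walden (2010) extend the peakedness approach to heavy tails. All of these finite-size arguments hold the price per good fixed, and Section 2 shows that this cannot work in general.

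**Multi-good mechanism design.** For arbitrary i.i.d. values, bundling can earn strictly less than separate sales (Hart and Nisan, 2017), and Kupfer (2016) shows that the worst-case ratio is about $0.559$. Rubinstein (2016) studies the computation of the best partition of goods into bundles. Our result identifies the best partition for i.i.d. log-concave values. We do not compare pure bundling with mixed bundling or lotteries. For those comparisons, see McAfee, McMillan and Whinston (1989), Daskalakis, Deckelbaum and Tzamos (2017), and Haghpanah and Hartline (2021).

**Log-concavity.** A density of the form $x^{n-1}h(x)$ with $h$ log-concave is called log-concave of order $n$ (Bobkov and Madiman, 2011; Marsiglietti and Melbourne, 2022). Proposition 1 shows that convolution powers have this form. It resembles Liggett's (1997) theorem on ultra log-concave sequences, but it needs identical summands, and we have not found it in the literature. Its proof uses the likelihood ratio argument behind Efron's (1965) monotonicity theorem. Comparison with truncated exponential densities is a classical device (Barlow and Marshall, 1964; Fradelizi and Guédon, 2004). The monotonicity of gamma tails used for Theorem 2 is of the type studied by Bock, Diaconis, Huffer and Perlman (1987).

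## 2 A Simple Motivating Example

Let $\bar X_n$ be a buyer's average value for $n$ goods, and let $\pi_n=\max_p p\,\mathbb P(\bar X_n\ge p)$ be the optimal revenue per good.

Suppose first that values are exponential. Then $\bar X_n=W\bar X_{n+1}$, where $W$ has mean one and is independent of $\bar X_{n+1}$. Conditioning on $W$ gives $p\,\mathbb P(\bar X_n\ge p)\le \mathbb E[W]\pi_{n+1}$, so $\pi_n\le\pi_{n+1}$. This independence is special to gamma distributions.

To see what goes wrong with other natural arguments, consider the density proportional to $e^{\lambda x}$ on $[0,\,1+\ln(1+\lambda)/\lambda]$, where $\lambda>-1$ and $\lambda\neq0$. The endpoint is chosen so that the optimal price of one good is $1$.

For $\lambda=-1/2$, the mean value is $\mu\approx0.961$, which is below the optimal price. Replacing $X$ by the less dispersed value $(1-\epsilon)X+\epsilon\mu$ therefore *lowers* revenue for small $\epsilon$. Thus, lower dispersion does not by itself explain the gain from bundling.

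For $\lambda=1$, a single good is bought by a share $0.613$ of buyers. A bundle of two goods at price $2$ is bought by a smaller share, $0.606$. Thus, no argument that keeps the price per good fixed can succeed. The bundle is nevertheless more profitable: at price $8/5$ it earns $0.639$ per good.

These densities turn out to be the worst cases for the comparison of one good with two. For the comparison of $n$ goods with $n+1$, we will use truncated gamma densities in their place.

## 3 Bundles of Information Goods

### 3.1 Preliminaries

**Values.** A buyer has i.i.d. nonnegative values $X_1,X_2,\ldots$ with density $f$. Her value for a bundle of $n$ goods is $S_n=X_1+\cdots+X_n$, with density $f_n$ and distribution function $F_n$. She buys a bundle if its value is at least its price.

**Log-concavity.** We say that $f$ is log-concave if $\ln f$ is concave, with $\ln 0=-\infty$. Examples include the uniform, exponential and truncated normal densities, and the gamma, Weibull and beta densities with shape parameters at least one. We use the following standard facts (see Bagnoli and Bergstrom, 2005). A log-concave density is bounded and has exponentially decaying tails. Its convolution powers are log-concave. The integral of a log-concave function up to $x$ is log-concave in $x$.

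**The seller's problem.** Each good has marginal cost $c\ge0$. The optimal profit per good from a bundle of $n$ goods is
$$\pi_n(c)=\max_{p\geq0}\,(p-c)\,\mathbb P(S_n\ge np).$$
Separate sales earn $\pi_1(c)$ per good. For information goods $c=0$, and we write $\pi_n=\pi_n(0)$ and $V_n=n\pi_n$.

### 3.2 Monotonicity of Revenue per Good

Our main result is the following.

**Theorem 1.** *Suppose that $f$ is log-concave. Then*
$$\pi_1<\pi_2<\pi_3<\cdots.$$
*In addition, if $n\ge4$ and $p$ is the optimal price per good for a bundle of $n$ goods, then $\mathbb P(S_{n+1}\ge(n+1)p)>\mathbb P(S_n\ge np)$.*

The second statement says that, from four goods on, the seller can add a good at the same price per good and attract more buyers. Section 2 shows that this fails for $n=1$.

Since $\sum_j n_j\pi_{n_j}<n\pi_n$ whenever $n=n_1+\cdots+n_k$ with $k\ge2$, we obtain the next corollary. Its last statement follows by applying Theorem 1 to $X_i-c$.

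**Corollary 1.** *Suppose that $f$ is log-concave and $c=0$. Among all partitions of $n$ goods into separately priced bundles, the grand bundle is the unique optimum. In particular, $V_{m+k}>V_m+V_k$ for all $m,k\ge1$. The same conclusions hold for profits at any cost $c$ with $X_1\ge c$ almost surely.*

Hence the economies of aggregation that Bakos and Brynjolfsson (2000) describe for large bundles are present at every size, in the sense that merging two catalogs always raises revenue.

We now state the two ingredients of the proof.

**The shape of a sum.** The first ingredient shows that adding values strengthens log-concavity.

**Proposition 1.** *Suppose that $f$ is a log-concave density on $[0,\infty)$. Then $f_n(s)/s^{n-1}$ is log-concave on $(0,\infty)$ for every $n\geq1$.*

The exponent $n-1$ cannot be increased, as the exponential density shows. Identical distributions are needed: the sum of uniform variables on $[0,1]$ and $[0,2]$ has a constant density on $[1,2]$, and $1/s$ is not log-concave.

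**Pooling.** The second ingredient replaces the value of the additional good by the average value of $n$ goods.

**Lemma 1.** *Suppose that $f$ is log-concave. For every $n\geq1$ and every $s$,*
$$F_{n+1}(s)^n\le\mathbb E\big[F_n(s-S_n/n)^n\big].$$

The right side depends only on the distribution of $S_n$, and it increases when $S_n$ becomes stochastically smaller. Proposition 1 supplies a truncated gamma variable that is stochastically smaller than $S_n$ and earns the same revenue. It then remains to verify an inequality in one parameter.

### 3.3 Necessity of the Conditions

A log-concave density has an increasing hazard rate, which is a standard regularity condition in monopoly pricing. The next result shows that this weaker condition is not enough for Theorem 1, and that the goods cannot be arbitrarily different.

**Proposition 2.** *Let $c=0$. In each of the following classes there is an example in which bundling two goods earns strictly less than selling them separately:*

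*(i) i.i.d. nonnegative values with an increasing hazard rate;*

*(ii) independent nonnegative values with different log-concave densities.*

## 4 Bundles with Production Costs

When some values lie below cost, a bundle makes the seller produce goods that the buyer hardly wants. The comparison then depends on how much of the market is served. Assume that $\mathbb P(X_1>c)>0$, and define the *coverage* as the share of buyers who purchase a single good at its optimal price.

To define the threshold, let $H_n$ be the distribution function of the average of $n$ independent standard exponential variables. For $B>0$, let
$$w_n(B)=\max_{0\le z\le B}(B-z)H_n(z).$$
We show in the Appendix that $w_1(B)=w_2(B)$ has a unique positive solution $B^*$. Define $\theta^*$ by $\theta^*+\ln(1+\theta^*)=B^*$, and set $q^*=\theta^*/(1+\theta^*)$. Numerically, $B^*\approx3.36$ and $q^*\approx0.687$.

**Theorem 2.** *(i) Suppose that $f$ is log-concave and $c\geq0$. If the coverage exceeds $q^*$, then $\pi_n(c)>\pi_1(c)$ for every $n\ge2$.*

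*(ii) For every $q<q^*$, there are a log-concave density on $[0,\infty)$ and a cost $c$ such that the coverage is at least $q$ and $\pi_2(c)<\pi_1(c)$.*

Thus, dropping symmetry moves the sufficient coverage from one half to $q^*$. The condition involves only the market for a single good, so a seller can check it before offering any bundle.

## 5 Conclusions

We have shown that log-concavity of i.i.d. values is enough for the revenue per information good to rise with every good added to a bundle. With production costs, we have found the exact coverage above which bundling always beats separate sales.

Two questions remain. Theorem 2 compares each bundle with separate sales, and we do not know whether the same coverage condition makes $\pi_n(c)$ increasing in $n$. We also do not know whether $V_n$ is convex in $n$. Convexity would mean that a seller with a larger catalog always gains more from acquiring an additional good.

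## A Appendix

### A.1 Proofs of Section 3

**Proof of Proposition 1.** Write $f=e^{-\psi}$ on $[0,\infty)$, where $\psi:\mathbb R\to(-\infty,\infty]$ is convex and bounded below. Changing $f$ at no more than two points, we may take $\psi$ lower semicontinuous. Let $\Delta=\{v\in\mathbb R^n_+:\sum_iv_i=1\}$, with the measure $dv=dv_1\cdots dv_{n-1}$. Then $f_n(s)=s^{n-1}h_n(s)$, where
$$h_n(s)=\int_\Delta \exp\Big(-\sum_{i=1}^n\psi(sv_i)\Big)dv .$$
We prove that $h_n$ is log-concave for every such $\psi$, whether or not $f$ integrates to one.

**Step 1.** The claim holds when $\psi$ is finite and continuously differentiable.

**Proof of Step 1.** We use induction on $n$. The case $n=1$ is clear. Let $n\ge2$. By the induction hypothesis, $f_{n-1}(s)=s^{n-2}h_{n-1}(s)$ is positive and log-concave on $(0,\infty)$. By symmetry and $\sum_iv_i=1$,
$$h_n(s)=n\int_\Delta v_1e^{-\sum_i\psi(sv_i)}dv,\qquad h_n'(s)=-n\int_\Delta v_1\psi'(sv_1)e^{-\sum_i\psi(sv_i)}dv .$$
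Substituting $x=sv_1$ and integrating out the other coordinates gives
$$-\frac{h_n'(s)}{h_n(s)}=\int\psi'(x)\,\nu_s(dx),$$
where $\nu_s$ is the probability measure on $(0,s)$ with density proportional to $xf(x)f_{n-1}(s-x)$.

Let $s<t$. The density of $\nu_s$ with respect to $\nu_t$ is proportional to $f_{n-1}(s-x)/f_{n-1}(t-x)$. This ratio is nonincreasing in $x\in(0,t)$, because $f_{n-1}$ is log-concave. Hence $\nu_t$ stochastically dominates $\nu_s$. Since $\psi'$ is nondecreasing, so is $-h_n'/h_n$.

**Step 2.** The claim holds in general.

**Proof of Step 2.** The Moreau envelopes $\psi_k(x)=\inf_y\{\psi(y)+k(x-y)^2\}$ are finite, convex and continuously differentiable. They are bounded below by $\inf\psi$ and increase pointwise to $\psi$. By bounded convergence, the corresponding functions $h_n$ converge pointwise. Pointwise limits preserve log-concavity. ∎

**Proof of Lemma 1.** For each $i\leq n$ we have $F_{n+1}(s)=\mathbb E F_n(s-X_i)$. By independence, and then by Jensen's inequality for the concave function $\ln F_n$,
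$$F_{n+1}(s)^n=\mathbb E\prod_{i=1}^nF_n(s-X_i)\le\mathbb E\big[F_n(s-S_n/n)^n\big].\qquad∎$$

**Proof of Theorem 1.** Fix $n\ge1$, and let $(\alpha,\beta)$ be the interior of the support of $f$. For $k\ge2$, the density $f_k$ is continuous on $\mathbb R$ and vanishes at $k\alpha$. Hence $s(1-F_k(s))$ has derivative $1$ at $k\alpha$, the optimal price of $k$ goods lies in $(k\alpha,k\beta)$, and $V_k>k\alpha$. In particular, if $n=1$ and the optimal price is $\alpha$, then $V_2>2\alpha=2V_1$ and we are done.

In all other cases the optimal price of $n$ goods is interior. Rescale values so that this price is $1$, and write
$$u=F_n(1),\qquad q=1-u,\qquad\theta=q/u .$$
The first-order condition is $f_n(1)=q$, and $V_n=q=\theta/(1+\theta)$. We must show that
$$V_{n+1}>(1+1/n)\,q.\tag{1}$$

The function $I(\lambda)=\int_0^1x^{n-1}e^{\lambda(x-1)}dx$ decreases from $\infty$ to $0$, and $I(0)=1/n$. Let $\lambda$ be the solution of $I(\lambda)=1/\theta$. Thus $\lambda\ge0$ if and only if $\theta\ge n$. Define
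$$g(x)=qx^{n-1}e^{\lambda(x-1)},\qquad G(x)=\int_0^xg(y)\,dy,\qquad\delta=\theta-\lambda-(n-1),$$
with $G(x)=0$ for $x\le0$. Note that $g(1)=q$ and $G(1)=u$.

**Step 1.** We have $F_n\le G$, and
$$\int_0^\infty(1+r)^{n-1}e^{\lambda r}dr\ge1.\tag{2}$$

**Proof of Step 1.** By Proposition 1, $\rho=\ln(f_n/g)$ is concave on $(0,\infty)$, and $\rho(1)=0$. Since $f_n$ and $g$ have the same integral over $(0,1)$, we have $\rho(x_0)\ge0$ for some $x_0\in(0,1)$. Concavity then gives $f_n\le g$ on $[1,\infty)$. Integrating this inequality yields (2).

Concavity also shows that $\{x\le1:\rho(x)\ge0\}$ is an interval with right endpoint $1$. So on $(0,1)$ the difference $f_n-g$ is first nonpositive and then nonnegative, and it has integral zero. Hence $F_n\le G$ on $[0,1]$. The inequality extends to $[1,\infty)$ because $f_n\le g$ there.

Let $T$ have the distribution function $\min\{G,1\}$. Its density is at most $g$, and $S_n$ stochastically dominates $T$. Since $G$ is nondecreasing, Lemma 1 gives
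$$F_{n+1}(s)^n\le\mathbb E\big[G(s-T/n)^n\big].\tag{3}$$

**Step 2.** The following hold:

(a) $G(x)\le ue^{\theta(x-1)}$ for all $x$;

(b) $0\le\theta\delta\le n$;

(c) if $\lambda\le0$, then $G(x)\le ux^\theta$ for all $x\geq 0$.

**Proof of Step 2.** The function $\ln G$ is concave, with $(\ln G)'(1)=\theta$ and
$$-(\ln G)''(1)=\theta\big(\theta-g'(1)/g(1)\big)=\theta\delta .$$
This gives (a) and $\theta\delta\ge0$. Next,
$$G(x)/x^n=q\int_0^1r^{n-1}e^{\lambda(rx-1)}dr$$
is log-convex in $x$ by Hölder's inequality. Hence $(\ln G)''(1)+n\ge0$, which completes (b).

Finally, $G(x)/(xg(x))=\int_0^1r^{n-1}e^{\lambda x(r-1)}dr$ is nondecreasing in $x$ when $\lambda\le0$. So $\ln G$ is a concave function of $\ln x$, with slope $\theta$ at $x=1$. This gives (c).

**Step 3.** Let $K=\mathbb Ee^{-\theta(T-1)}$. Inequality (1) holds if, for some $t\in[0,\theta)$ with $t\theta/(\theta-t)<1$,
$$K<e^{(n+1)t}\Big(1-\frac{t\theta}{\theta-t}\Big)^n.\tag{4}$$

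**Proof of Step 3.** Let $s=(1+1/n)(1-t/\theta)$. By (3) and Step 2(a),
$$F_{n+1}(s)^n\le u^ne^{-(n+1)t}K .$$
Using (4) and $u\theta=q$, we obtain
$$1-F_{n+1}(s)>1-u+\frac{ut\theta}{\theta-t}=\frac{q\theta}{\theta-t}.$$
Multiplying by $s$ proves (1).

For fixed $t$, the right side of (4) is nondecreasing in $\theta$. When $t=0$, the argument shows that $F_{n+1}(1+1/n)<F_n(1)$.

**Step 4.** Let $n\ge2$ and $a=n-1+\delta$, and define
$$J_n(\delta)=\int_0^1(xe^{1-x})^{n-1}e^{\delta(1-x)}dx=\frac{(n-1)!}{a^n}\Big(e^a-\sum_{k=0}^{n-1}\frac{a^k}{k!}\Big).$$
Then
$$K\le\frac{\theta J_n(\delta)+\ln(1+\theta)}{1+\theta}\tag{5}$$
and
$$K\le\frac{n}{n+\delta}\cdot\frac{(n-1)!\,e^a}{a^n}.\tag{6}$$

**Proof of Step 4.** We have $g(x)e^{-\theta(x-1)}=qx^{n-1}e^{-a(x-1)}$. Integrating over $(0,\infty)$ gives (6), because $q=\theta/(1+\theta)\le n/(n+\delta)$ by Step 2(b).

For (5), the event $T\le1$ contributes $qJ_n(\delta)$ to $K$. On $[1,\infty)$, the distribution function of $T$ is at most $\min\{1,ue^{\theta(x-1)}\}$, with equality at $1$. Since $e^{-\theta(x-1)}$ is decreasing, the event $T>1$ contributes at most
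$$\int_1^{1+\ln(1/u)/\theta}u\theta\,dx=u\ln(1/u)=\frac{\ln(1+\theta)}{1+\theta}.$$

Below we use that $J_n(\delta)$ is increasing and convex in $\delta$, and decreasing in $n$. We also use the tangent line bound
$$\ln(1+\theta)\le\ln 3+(\theta-2)/3\le0.432+\theta/3.\tag{7}$$

**Step 5.** If $n\ge4$, then $K<1$. By Step 3 with $t=0$, this proves both statements of the theorem for $n\geq4$.

**Proof of Step 5.** We split according to the size of $\delta$.

**Case 1: $\delta\le5/4$.** Then $J_n(\delta)\le J_4(5/4)=0.791\ldots<4/5$. Also,
$$\ln(1+\theta)\le\ln5+(\theta-4)/5<1+\theta/5 .$$
So (5) gives $K<1$.

**Case 2: $\delta>5/4$.** If $\lambda\le-(n-1)$, then the integral in (2) is at most $\int_0^\infty(1+r)^3e^{-3r}dr=26/27$, a contradiction. Hence $\delta<\theta$, and Step 2(b) gives $\delta<\sqrt n$.

We now use Stirling's bound $(n-1)!\le\sqrt{2\pi/n}\,(n/e)^ne^{1/(12n)}$, together with $\ln(1+x)\ge x-x^2/2$ at $x=(\delta-1)/n$. Then (6) yields
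$$K\le\frac{\sqrt{2\pi n}}{n+\delta}\exp\Big(\frac{(\delta-1)^2}{2n}+\frac1{12n}\Big).$$
The right side is log-convex in $\delta$, so it suffices to check $\delta=5/4$ and $\delta=\sqrt n$.

At $\delta=5/4$ it equals $\sqrt{2\pi n}\,e^{11/(96n)}/(n+5/4)$. This is decreasing in $n\geq4$ and equals $0.982\ldots$ at $n=4$.

At $\delta=\sqrt n$, with $\tau=1/\sqrt n\le1/2$, it equals
$$\frac{\sqrt{2\pi}\,\tau}{1+\tau}\exp\Big(\frac{(1-\tau)^2}2+\frac{\tau^2}{12}\Big).$$
Its logarithmic derivative is $1/(\tau(1+\tau))-(1-\tau)+\tau/6>0$, and its value at $\tau=1/2$ is $0.966\ldots$.

**Step 6.** Inequality (1) holds for $n=3$.

**Proof of Step 6.** At $\lambda=-5/2$, the integral in (2) equals $0.848$. Hence $\lambda>-5/2$. Since $I(-5/2)=J_3(1/2)=0.711\ldots<5/7$, we have $\theta>7/5$. Moreover, $\delta<\theta+1/2$ and $\theta\delta\le3$, so $\delta<2$.

Take $t=1/10$. As $\theta>7/5$, the right side of (4) is at least $e^{2/5}(58/65)^3=1.059\ldots$. It therefore suffices to show that $K\le1.055$.

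**Case 1: $7/5\le\delta\le2$.** The bound (6) is log-convex in $\delta$. It equals $1.039\ldots$ at $\delta=7/5$ and $1.023\ldots$ at $\delta=2$.

**Case 2: $\delta<7/5$.** We have $J_3(0)=0.5972\ldots$ and $J_3(7/5)=1.0067\ldots$. By convexity, $J_3(\delta)\le0.598+0.293\,\delta$. Also,
$$\theta\delta\le\min\{3,\,1.4\,\theta\}\le0.7\cdot3+0.3\cdot1.4\,\theta .$$
Substituting these bounds and (7) into (5) gives
$$K\le\frac{1.0544\,\theta+1.0473}{1+\theta}<1.055 .$$

**Step 7.** Inequality (1) holds for $n=2$.

**Proof of Step 7.** Here we split according to the sign of $\lambda$.

**Case 1: $\lambda\ge0$.** Then $\theta\ge2$ and $\delta\le2/\theta\le1$. We have $J_2(0)=e-2$ and $J_2(1)=(e^2-3)/4$. By convexity, $J_2(\delta)\le0.7183+0.379\,\delta$. Using $\theta\delta\le2$ and (7) in (5),
$$K\le\frac{1.052\,\theta+1.19}{1+\theta}\le1.098 .$$
With $t=1/6$ and $\theta\ge2$, the right side of (4) is at least $e^{1/2}(9/11)^2=1.103\ldots$. So Step 3 applies.

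**Case 2: $\lambda<0$.** At $\lambda=-5/3$, the integral in (2) equals $24/25$, so $\lambda>-5/3$. Since $1/I(-5/3)=1.057\ldots$, we have $1<\theta<2$. Define
$$m(\lambda)=\frac{\int_0^1x^2e^{\lambda x}dx}{\int_0^1xe^{\lambda x}dx}.$$
This function is increasing, as its derivative is a variance, and $m(0)=2/3$. Integrating the derivative of $x^2e^{\lambda(x-1)}$ over $(0,1)$ gives the identity $1/I(\lambda)=2+\lambda m(\lambda)$. In particular, $m(-5/3)=0.565\ldots>5/9$. Hence $\ell=1/m(\lambda)$ lies in $[3/2,9/5]$, and
$$(\theta,\lambda)=(\theta-1)\,(2,0)+(2-\theta)\,(1,-\ell).\tag{8}$$

By (3) at $s=4/3$ and Step 2(c),
$$F_3(4/3)^2\le u^2q\,\Psi(\theta,\lambda),\qquad\Psi(\theta,\lambda)=\int_0^{8/3}xe^{\lambda(x-1)}\Big(\frac43-\frac x2\Big)^{2\theta}dx .$$
The function $\Psi$ is jointly convex, since its integrand is the exponential of an affine function of $(\theta,\lambda)$. We have $\Psi(2,0)=\frac2{15}(4/3)^6<0.75$. Extending the integral to $(0,\infty)$ gives
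$$\Psi(1,-\ell)\le e^\ell\Big(\frac{16}{9\ell^2}-\frac8{3\ell^3}+\frac3{2\ell^4}\Big).$$
The right side equals $1.327\ldots$ at $\ell=3/2$ and $1.417\ldots$ at $\ell=9/5$. By convexity, $\Psi(1,-\ell)\le1.418$ between these points. So (8) gives
$$\Psi(\theta,\lambda)\le0.75(\theta-1)+1.418(2-\theta)=2.086-0.668\,\theta .$$

On the other hand, because $\theta\ge1$,
$$\Big(1+\frac1\theta\Big)\Big(1-\frac\theta8\Big)^2=\frac34+\frac1\theta-\frac\theta4+\frac{\theta(1+\theta)}{64}\ge\frac34+\frac1\theta-\frac{7\theta}{32}.$$
The last expression exceeds our bound on $\Psi$ by
$$\frac1\theta+0.44925\,\theta-1.336\ge2\sqrt{0.44925}-1.336>0 .$$
Since $q(1+1/\theta)=1$, we conclude that $F_3(4/3)<u(1-\theta/8)=u-q/8$. Therefore $V_3>\frac43\cdot\frac98\,q=\frac32q$.

**Step 8.** Inequality (1) holds for $n=1$.

**Proof of Step 8.** Let $T'$ be an independent copy of $T$. Then $S_2$ stochastically dominates $T+T'$. Write $I=I(\lambda)=\int_0^1e^{-\lambda r}dr$, so that $1/q=1+I$.

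**Case 1: $\lambda\le2$.** We use the price $8/5$. Since the density of $T$ is at most $g$,
$$F_2(8/5)\le q^2\int_0^{8/5}xe^{\lambda(x-2)}dx=q^2\int_{2/5}^2(2-r)e^{-\lambda r}dr .$$
It suffices to show that this is less than $1-\frac54q=q^2\big(I^2+\frac34I-\frac14\big)$. Since $I^2=\int_0^2\min\{r,2-r\}e^{-\lambda r}dr$, the required inequality is
$$\int_0^{2/5}\Big(r+\frac34\Big)e^{-\lambda r}dr+\int_{2/5}^1\Big(2r-\frac54\Big)e^{-\lambda r}dr>\frac14 .$$
The first integral is at least its value at $\lambda=2$, which is $\frac58-\frac{33}{40}e^{-4/5}=0.254\ldots$. The second integrand changes sign from negative to positive at $r=5/8$, and $e^{(2-\lambda)r}$ is nondecreasing in $r$. So the second integral is at least
$$e^{5(2-\lambda)/8}\int_{2/5}^1\Big(2r-\frac54\Big)e^{-2r}dr=e^{5(2-\lambda)/8}\Big(\frac{11}{40}e^{-4/5}-\frac78e^{-2}\Big)>0 .$$

**Case 2: $\lambda>2$.** We use the price $2$. Let $L=\ln(1+\lambda)$. The variable $T$ has density $g$ on $[0,b]$, where $b=1+L/\lambda<2$. Hence
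$$\mathbb P(T+T'\ge2)=q^2\int_2^{2b}(2b-x)e^{\lambda(x-2)}dx=q^2\,\frac{\lambda^2+2\lambda-2L}{\lambda^2}.$$
Since $1/q=1+(1-e^{-\lambda})/\lambda$, this probability exceeds $q$ if and only if
$$\lambda+\lambda e^{-\lambda}-2\ln(1+\lambda)>0 .$$
The left side equals $0.073\ldots$ at $\lambda=2$. Its derivative is $(\lambda-1)\big(\frac1{1+\lambda}-e^{-\lambda}\big)$, which is positive for $\lambda\geq 2$. Thus $V_2>2q$.

Steps 5–8 cover every $n\ge1$, which proves the theorem. ∎

**Proof of Proposition 2.** We use the fact that raising a value by at most $\epsilon$ raises the optimal revenue by at most $\epsilon$.

(i) Let $X$ be uniform on $[0,1]$ with probability $0.1$, and uniform on $[1,1.05]$ otherwise. Its hazard rate is $1/(10-x)$ on $(0,1)$ and $1/(1.05-x)$ on $(1,1.05)$, so it is increasing. Separate sales of two goods at price $1$ earn $1.8$.

For two independent copies of $\min\{X,1\}$, a bundle price $s\in[1,2]$ earns
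$$s\big(0.81+0.18(2-s)+0.005(2-s)^2\big)\le s(1.18-0.185\,s)\le1.62 .$$
Other prices earn at most $1$. Since $X\le\min\{X,1\}+0.05$, we have $V_2\le1.72<1.8$.

(ii) Let $X_1$ be standard exponential, and let $X_2$ be uniform on $[1,1.1]$. Separate sales earn at least $1+1/e$. The optimal revenue from the value $X_1+1$ is $1$, so the bundle earns at most $1.1$. ∎

### A.2 Proofs of Section 4

**Proof of Theorem 2.** We have $H_1(z)=1-e^{-z}$ and $H_2(z)=1-(1+2z)e^{-2z}$. Let $z_0$ be the positive root of $e^z=1+2z$. Then $H_2<H_1$ on $(0,z_0)$ and $H_2>H_1$ on $(z_0,\infty)$.

Write $B=\theta+\ln(1+\theta)$ with $\theta>0$. The unique maximizer in $w_1(B)$ is $z_1(B)=\ln(1+\theta)$, which is strictly increasing in $B$. We have
$$H_1(z_1(B))=\frac\theta{1+\theta},\qquad w_1(B)=\frac{\theta^2}{1+\theta}.$$

**Step 1.** For $z\ge z_0$, the sequence $H_n(z)$ is nondecreasing in $n$.

**Proof of Step 1.** Let $\gamma(x)=x^ne^{-x}/n!$. The gamma distribution functions of shapes $n$ and $n+1$ differ by $\gamma$, and the latter has density $\gamma$. Hence
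$$H_{n+1}(z)-H_n(z)=\gamma(nz)\left[\int_0^z\Big(1+\frac r{nz}\Big)^ne^{-r}dr-1\right].$$
The bracket is increasing in $n$. It is nonnegative for $n=1$ when $z\ge z_0$.

**Step 2.** There is a $B^*>0$ such that $w_2<w_1$ on $(0,B^*)$, $w_2(B^*)=w_1(B^*)$, and $w_n>w_1$ on $(B^*,\infty)$ for every $n\ge2$.

**Proof of Step 2.** Suppose that $w_2(B)\ge w_1(B)$, and let $z\in(0,B)$ be a maximizer in $w_2(B)$. Then $H_2(z)\ge H_1(z)$, so $z\ge z_0$. By Step 1, $w_n(B)\ge w_2(B)$ for every $n\geq2$. It is therefore enough to compare $w_2$ with $w_1$.

The same observation shows that $w_2<w_1$ on $(0,z_0]$. Let $B_0$ solve $z_1(B_0)=z_0$. For $B>B_0$, evaluating $w_2$ at $z_1(B)$ gives $w_2(B)>w_1(B)$. By continuity, there is a smallest $B^*\in(z_0,B_0]$ at which $w_2=w_1$.

Let $z^*\ge z_0$ be a maximizer in $w_2(B^*)$, and let $B\in(B^*,B_0]$. Then
$$H_2(z^*)\ge H_2(z_0)=H_1(z_0)\ge H_1(z_1(B)).$$
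Consequently,
$$w_2(B)\ge w_2(B^*)+(B-B^*)H_2(z^*)\ge w_1(B^*)+(B-B^*)H_1(z_1(B))>w_1(B).$$
The last inequality holds because $(B^*-z_1(B))H_1(z_1(B))<w_1(B^*)$, by uniqueness of the maximizer.

**Step 3.** Part (i) holds.

**Proof of Step 3.** Let $q>q^*$ be the coverage. If $q=1$, then $X_1>c$ almost surely, and Theorem 1 applies to $X_i-c$.

Otherwise, set $u=1-q$ and $\theta=q/u$. Choose units so that the optimal markup on a single good is $\theta$. By the first-order condition, the density of $Y=X_1-c$ at $\theta$ is $q/\theta=u$. The distribution function of $Y$ is log-concave and equals $u$ at $\theta$, so
$$\mathbb P(Y\le y)\le ue^{y-\theta}=e^{y-B},\qquad B=\theta+\ln(1+\theta).$$
Thus $Y$ stochastically dominates $B-E$, where $E$ is standard exponential. Charging the markup $B-z$ per good shows that $\pi_n(c)\ge w_n(B)$. Also, $\pi_1(c)=\theta q=w_1(B)$. Since $q>q^*$ implies $B>B^*$, Step 2 gives $\pi_n(c)>\pi_1(c)$.

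**Step 4.** Part (ii) holds.

**Proof of Step 4.** Choose $\theta\in(0,\theta^*)$ with $\theta/(1+\theta)\ge q$, and let $B=\theta+\ln(1+\theta)<B^*$. For $c\ge B$, let $X_1$ have the distribution of $c+B-E$ conditioned on $E\le c+B$. This value is nonnegative and log-concave.

Put $\eta=1-e^{-(c+B)}$. At the markup $B-z$ per good, where $0\le z\le B$, a single good sells with probability $H_1(z)/\eta$. Since $2z\le c+B$, a bundle of two goods sells with probability $H_2(z)/\eta^2$. Hence
$$\pi_1(c)=w_1(B)/\eta,\qquad\pi_2(c)=w_2(B)/\eta^2,$$
and the coverage is $\theta/((1+\theta)\eta)\ge q$. By Step 2, $w_2(B)<w_1(B)$. As $\eta\to1$ when $c\to\infty$, we have $\pi_2(c)<\pi_1(c)$ for all large $c$. ∎
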